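\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Coherent state quantization of general paragrassmann algebras:\\ uniqueness of symbols and classical limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Coherent state quantization is carried out for an arbitrary finite-dimensional algebra of holomorphic variables. It is a bijection onto the full matrix algebra for every positive measure if and only if the algebra is local and Frobenius. We give its inverse in closed form, and a sharp bound on its rank for all other local algebras. For the paragrassmann $q$-oscillator we prove that the Moyal product has a classical limit on the disc $|z|^2\le 1/2$, and that it diverges exponentially at every point outside. We also determine the multimode quantizations that realize a deformed Weyl-Heisenberg algebra, and list the positive ones.
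\end{abstract}

\section{Introduction}

In this paper, we determine which finite-dimensional algebras are put in one-to-one correspondence with matrices by coherent state (CS) quantization, and we find the classical limit of the Moyal product in the basic example. Nilpotent variables of order higher than two serve as classical coordinates for particles with bounded occupation numbers; for their calculus, see \cite{FIK,MRP}. El Baz, Fresneda, Gazeau and Hassouni \cite{EFGH} quantized one such variable, $\theta^{k'}=0$, with a $q$-factorial weight. They proved that every $k'\times k'$ matrix has exactly one upper symbol, recovered the Biedenharn-Macfarlane oscillator \cite{Bi,Mac}, and wrote out the inverse map and the Moyal product for $k'=2$. Sontz \cite{S1,S2} extended the bijection to all positive diagonal weights, still in one variable. Independent modes are treated in \cite{EFGH,RRCM}, and commuting variables of bounded total degree in \cite{DG}. In linear algebra, the closest statement we know is the criterion of \cite{MRV} for products $X^iZY^j$ to span a matrix space, which covers the case of one generator. Here the number of generators, their relations and the weight are all arbitrary.

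In Section \ref{alg}, we describe the algebras and their integrals. In Section \ref{cs}, we construct the coherent states and the quantization map. In Section \ref{upper}, we obtain necessary and sufficient conditions for this map to be bijective, its inverse, and a sharp rank bound (Result 1). In Section \ref{limit}, we return to the model of \cite{EFGH} and find the large-$k$ limit of its Moyal product, with the exact domain of convergence (Result 2). To our knowledge this limit has not been obtained before. In Section \ref{dvar}, we determine when $d$ variables yield a deformed Weyl-Heisenberg algebra, and when the state space is then a Hilbert space (Result 3). That section builds on the known theory of Nichols algebras and braided Heisenberg doubles \cite{Maj,AS,BB}. Three calculations are collected in the appendix.

\section{The essentials of general paragrassmann algebras}
\label{alg}

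Let $B$ be a complex associative algebra with unit, of finite dimension $n$. It plays the role of the polynomials in the unbarred variables. Its conjugate $\bar B$ is defined by an antilinear bijection $x\mapsto\bar x$ with $\overline{xy}=\bar y\,\bar x$. The space of symbols is $\Sigma=B\otimes\bar B$, spanned by the antinormally ordered elements $a\bar b$. It carries the associative product
\begin{equation}
(a\bar b)\circ(a'\bar b')=aa'\;\bar b'\bar b\,,\label{circ}
\end{equation}
which in one variable is the antinormally ordered product $:fg:$. We write $xf\bar y$ for $(x\bar y)\circ f$. No commutation rule between barred and unbarred variables is needed before Section \ref{dvar}.

A \emph{measure} is a linear form $\mu$ on $\Sigma$ such that the pairing $\mu(x\bar y)$ between $B$ and $\bar B$ is nondegenerate. It is \emph{positive} if $\mu(x\bar x)>0$ for all $x\neq0$. The model of \cite{EFGH} is
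\begin{equation}
B=\mathbb C[\theta]/(\theta^{k'})\,,\qquad\mu(\theta^l\bar\theta^m)=\delta_{lm}[m]_q!\,,\qquad[m]_q=\frac{\sin(2\pi m/k)}{\sin(2\pi/k)}\,,\label{model}
\end{equation}
with $k'=k/2$ for even $k$ and $k'=k$ for odd $k$. This measure is positive for even $k$.

A \emph{Berezin integral} on $B$ is a linear form $\int$ for which the pairing $\int xy$ is nondegenerate. An algebra that has one is called \emph{Frobenius}. Equivalently, $B$ is isomorphic to its dual $B^*$ as a left $B$-module \cite{Lam}.

The algebra $B$ is \emph{local} if $B=\mathbb C1\oplus\mathfrak m$ with $\mathfrak m$ a nilpotent ideal. These are the general paragrassmann algebras, in which all sufficiently long products of the variables vanish. We then denote the constant term of $x$ by $\epsilon(x)$, and introduce the socle
\[
S=\{x\in B:\ x\,\mathfrak m=0\}\,,\qquad s=\dim S\ge1\,.
\]
It is classical that a local algebra is Frobenius exactly when $s=1$. Indeed, $S$ is orthogonal to $\mathfrak m$ for any Berezin integral, which forces $s=1$. Conversely, let $S=\mathbb C\omega$. Since $\mathfrak m$ is nilpotent, each $x\neq0$ has a right multiple equal to $\omega$. Hence any linear form with $\int\omega=1$ is a Berezin integral.

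\section{Coherent states and quantization}
\label{cs}

Fix a measure $\mu$. The state space is $\mathcal H=\bar B$. We write its elements as $|\bar y\rangle$ and define bras by $\langle x|\bar y\rangle=\mu(x\bar y)$. For positive $\mu$, this makes $\mathcal H$ a Hilbert space. Choose bases $e_i$ of $B$ and $\bar\phi_i$ of $\bar B$ with $\mu(e_i\bar\phi_j)=\delta_{ij}$. The coherent states are
\[
|\theta)=\sum_ie_i\,|\bar\phi_i\rangle\,,\qquad(\theta|=\sum_j\langle e_j|\,\bar\phi_j\,.
\]
They resolve the unity, $\mu\big(|\theta)(\theta|\big)=I$. The CS quantization of $f\in\Sigma$ is $A_f=\mu\big(|\theta)\,f\,(\theta|\big)$, that is,
\begin{equation}
\langle x|A_f|\bar y\rangle=\mu(xf\bar y)\,.\label{quant}
\end{equation}
For the data \eqref{model}, this is the antinormal quantization of \cite{EFGH}.

By \eqref{quant}, $A_{\bar b}|\bar y\rangle=|\bar b\bar y\rangle$ and $\langle x|A_a=\langle xa|$. Consequently
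\begin{equation}
A_{af\bar b}=A_aA_fA_{\bar b}\,,\qquad a,b\in B\,.\label{bimod}
\end{equation}
In particular, every relation among the unbarred variables survives quantization, and so does every relation among the barred ones. For positive $\mu$ one has $A_{a\bar b}^\dagger=A_{b\bar a}$.

\section{Upper symbols and Moyal product}
\label{upper}

We ask when every operator on $\mathcal H$ equals $A_f$ for a unique upper symbol $f$. Both $\Sigma$ and $\operatorname{End}\mathcal H$ have dimension $n^2$, so existence and uniqueness are equivalent.

\subsection{Inversion of the quantization map}

Suppose first that $f\mapsto A_f$ is bijective for some measure. By \eqref{quant}, the map $f\mapsto\mu(\,\cdot\circ f)$ is then a bijection $\Sigma\to\Sigma^*$. It intertwines the left actions of $B$ given by $f\mapsto a\circ f$ and $(a\lambda)(g)=\lambda(g\circ a)$. As $B$-modules, $\Sigma$ is a sum of $n$ copies of $B$, and $\Sigma^*$ is a sum of $n$ copies of $B^*$. A finite-dimensional module determines its indecomposable summands with their multiplicities (the Krull-Schmidt theorem). Hence $B\cong B^*$, and $B$ is Frobenius.

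Conversely, let $\int$ be a Berezin integral, and let $e^j$ be the basis with $\int e_ie^j=\delta_{ij}$. Put $\iint a\bar b=\int a\cdot\overline{\int b}$. The bases $e_i\bar e_j$ and $e^i\,\overline{e^j}$ of $\Sigma$ are dual for the pairing $\iint f\circ g$. There is therefore a unique \emph{weight} $w\in\Sigma$ such that $\mu(f)=\iint f\circ w$. To an operator $A$ we attach
\begin{equation}
\widetilde A=\sum_{i,j}\langle e_i|A|\bar e_j\rangle\;e^i\,\overline{e^j}\,.\label{tilde}
\end{equation}
The map $A\mapsto\widetilde A$ is a linear bijection onto $\Sigma$. Since $\langle e_i|A_f|\bar e_j\rangle=\iint(e_i\bar e_j)\circ f\circ w$, we get
\begin{equation}
\widetilde{A_f}=f\circ w\,,\qquad w=\widetilde I\,.\label{key}
\end{equation}
Thus the quantization is bijective exactly when $w$ has an inverse $w^{-1}$ for the product $\circ$. In that case the upper symbol of $A$ and the Moyal product, defined by $A_{f\star g}=A_fA_g$, are
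\begin{equation}
f=\widetilde A\circ w^{-1}\,,\qquad f\star g=\Big(\sum_{i,j,l}\mu(e_if\bar\phi_l)\,\mu(e_lg\bar e_j)\;e^i\,\overline{e^j}\Big)\circ w^{-1}\,.\label{inverse}
\end{equation}

Let $B$ now be local and Frobenius, with $\int\omega=1$. The symbols without constant term form a nilpotent ideal of $(\Sigma,\circ)$. So $w$ is invertible exactly when its constant term $w_0$ is nonzero, and then $w^{-1}$ is the finite sum
\begin{equation}
w^{-1}=\frac1{w_0}\sum_{l\ge0}\Big(1-\frac w{w_0}\Big)^{\circ l}.\label{neumann}
\end{equation}
Since $\omega\mathfrak m=0$, we have $w_0=\iint(\omega\bar\omega)\circ w=\mu(\omega\bar\omega)$. This is nonzero for every positive measure.

If $B$ is Frobenius but not local, some positive measure fails. To see this, recall that $B$ modulo its radical is a sum of matrix algebras, here different from $\mathbb C$. Take for the $e^i$ a basis of the radical together with lifts of all the matrix units. Define a positive measure on the dual basis by $\mu(e_i\bar e_j)=\delta_{ij}$, so that $w=\sum_ie^i\,\overline{e^i}$. For two matrix blocks $\rho,\rho'$, the rule $a\bar b:Z\mapsto\rho(a)Z\rho'(b)^\dagger$ is a representation of $(\Sigma,\circ)$. If $\rho\neq\rho'$, then $w$ acts as zero. If there is a single block, its size is at least two and $w$ acts as $Z\mapsto(\operatorname{tr}Z)\,I$. In neither case is $w$ invertible.

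\subsection{Rank of the quantization map}

Let $B$ be any local algebra. For $f\in\mathfrak m\otimes\bar{\mathfrak m}$, the form $\mu(xf\bar y)$ vanishes as soon as $x$ or $y$ lies in $S$. Such forms make up a space $F$ of dimension $(n-s)^2$. Since $\mathfrak m\otimes\bar{\mathfrak m}$ has codimension $2n-1$ in $\Sigma$,
\begin{equation}
\dim\{A_f:f\in\Sigma\}\le(n-s)^2+2n-1\,.\label{rank}
\end{equation}

To see that this is sharp, let $1\le s\le n-1$ and take any positive measure on
\[
B=\mathbb C[\theta,\eta_1,\dots,\eta_{s-1}]/(\theta^{n-s+1},\ \theta\eta_i,\ \eta_i\eta_j)\,.
\]
Here $S$ is spanned by $\theta^{n-s}$ and the $\eta_i$. The formula $\mu'(f)=\mu(\theta f\bar\theta)$ defines a positive measure for the local Frobenius algebra $B/S=\mathbb C[\theta]/(\theta^{n-s})$. By the previous subsection, the symbols $\theta f\bar\theta$ already produce all of $F$.

It remains to check that the symbols $\lambda+a+\bar b$, with $\lambda\in\mathbb C$ and $a,b\in\mathfrak m$, give forms that are independent modulo $F$. Suppose that one of them gives an element of $F$. Taking $x=y\in S$ yields $\lambda=0$. Taking $y\in S$ then yields $\mu(xa\bar y)=0$ for all $x$. If $a\ne0$, we can choose $x$ with $0\neq xa\in S$, and $y=xa$ contradicts positivity. So $a=0$, and likewise $b=0$. We have proved the following.

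\medskip\noindent\textbf{Result 1.} \textit{Let $B$ be a complex unital algebra of finite dimension $n$.}
\begin{itemize}
\item[(a)] \textit{The CS quantization is bijective for some measure if and only if $B$ is Frobenius. It is then bijective exactly for the measures with invertible weight, and the upper symbols and the Moyal product are given by \eqref{inverse}.}
\item[(b)] \textit{It is bijective for every positive measure if and only if $B$ is local with one-dimensional socle $\mathbb C\omega$. For such $B$, an arbitrary measure gives a bijection if and only if $\mu(\omega\bar\omega)\neq0$.}
\item[(c)] \textit{For every local $B$ and every measure, the bound \eqref{rank} holds. It is attained for all $n$ and all $1\le s\le n-1$. In particular, a quantization of a local algebra that is not bijective misses at least $2n-3$ dimensions.}
\end{itemize}
For the existence claim in (a), note that invertibility of $w$ and nondegeneracy of $\mu$ are nonempty Zariski-open conditions on $w\in\Sigma$. They can therefore be met together. The last assertion of (c) follows from \eqref{rank} when $s\ge2$. When $s=1$, it concerns the case $w_0=0$. Then $w$ is killed by $\omega\bar\omega$, and $(\omega\bar b)\circ w\in\omega\bar{\mathfrak m}$, $(a\bar\omega)\circ w\in\mathfrak m\bar\omega$, so that nonpositive measures can have a smaller defect. Accordingly, the assertion about $2n-3$ is made for positive measures only, or for $s\ge2$.

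\subsection{Discussion}

For $B=\mathbb C[\theta]/(\theta^{k'})$, part (b) contains the bijections of \cite{EFGH} and \cite{S2}. For $k=4$ in \eqref{model}, one has $e^0=\theta$, $e^1=1$ and $w^{-1}=1-\theta\bar\theta$. Then \eqref{inverse} gives the symbol $a_{11}+a_{01}\theta+a_{10}\bar\theta+(a_{00}-a_{11})\theta\bar\theta$ found in \cite{EFGH}.

The $d$-variable algebra of \cite{EFGH} has the relations $\theta_i^{k'}=0$ and $\theta_i\theta_j=q_k\theta_j\theta_i$ for $i<j$, with $q_k=e^{2\pi i/k'}$. Its socle is spanned by $\theta_1^{k'-1}\cdots\theta_d^{k'-1}$. So every positive measure gives a bijection, including measures that couple the modes. The ordering rule of \cite{EFGH} assigns the same operator to $\theta_i\theta_j$ and $\theta_j\theta_i$. With \eqref{quant} no such rule is needed, and the relation between the modes is kept by \eqref{bimod}.

The variables used in \cite{DG} for $su(r+1)$ behave differently. They are $r$ commuting variables whose monomials of degree $l+1$ all vanish, so that $s=\binom{l+r-1}{l}$. For $r\ge2$ and $l\ge1$, no measure gives a bijection.

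\section{Classical limit of the Moyal product}
\label{limit}

We return to the positive case of \eqref{model}, and put
\[
k=2N\,,\qquad h=\pi/N\,,\qquad q=e^{ih}\,,\qquad z=(\sin h)^{1/2}\,\theta\,,\qquad u=z\bar z\,.
\]
The algebra $(\Sigma,\circ)$ is $\mathbb C[z,\bar z]/(z^N,\bar z^N)$. We identify each symbol with its representative of degree less than $N$ in each variable, and so with a function of $z\in\mathbb C$. A fixed polynomial in $z,\bar z$ is a symbol for all large $N$. We want to know where $f\star g$ converges as $N\to\infty$.

\subsection{Reduction to a single function}

Let $X=A_z$ and $Y=A_{\bar z}$. Let $M$ be the number of holes, $M|\bar\theta^m\rangle=(N-1-m)|\bar\theta^m\rangle$, and put $K=\cos Mh$. Then
\begin{equation}
XY=\sin Mh\,,\qquad YX=\sin(M+1)h\,.\label{XY}
\end{equation}
We show in the appendix that, for fixed $\alpha$ and $\beta$,
\begin{equation}
Y^\beta X^\alpha=X^\alpha Y^\beta+h\,\alpha\beta\,X^{\alpha-1}KY^{\beta-1}+O(h^2)\,.\label{reorder}
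\end{equation}
Here $O(h^r)$ stands for a linear combination of a fixed finite set of operators $X^lY^m$ and $X^lKY^m$, with coefficients of order $h^r$. By \eqref{bimod}, it is thus enough to control the upper symbol $C$ of $K$.

Since $[N-j]_q=[j]_q$, formula \eqref{tilde} gives, for any function $\varphi$,
\[
\widetilde{\varphi(M)}=[N-1]_q!\sum_{j=0}^{N-1}\frac{\varphi(j)\,u^j}{\sin h\,\sin2h\cdots\sin jh}\,.
\]
Let $E(u)$ be the sum on the right for $\varphi=1$. In what follows, identities between series in $u$ are understood modulo $u^N$. We have $q^{\pm M}=K\pm iXY$, so \eqref{inverse} yields
\begin{equation}
\frac{E(q^{\pm1}u)}{E(u)}=C(u)\pm iu\,,\qquad C(u)=1-\sum_{j=1}^{N-1}c_ju^j\,,\label{ratio}
\end{equation}
where the second formula defines the $c_j$. It follows that
\[
\big(C(q^{-1/2}u)+iq^{-1/2}u\big)\big(C(q^{1/2}u)-iq^{1/2}u\big)=1\,.
\]
Comparing coefficients gives $c_1=\tan(h/2)$ and, for $2\le j\le N-1$,
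\begin{equation}
2\cos\frac{jh}2\;c_j=\delta_{j2}+2\sin\frac{(j-2)h}2\;c_{j-1}+\sum_{l=1}^{j-1}\cos\frac{(j-2l)h}2\;c_lc_{j-l}\,.\label{rec}
\end{equation}
All the trigonometric factors are nonnegative and $\cos(jh/2)>0$, so $c_j\ge0$. At $h=0$ the recursion says that $C^2=1-u^2$. Hence each fixed coefficient of $C$ tends to the corresponding Taylor coefficient of $\sqrt{1-u^2}$.

To control the coefficients with $j$ comparable to $N$, we use a closed formula. Put
\[
P_j=\prod_{l=1}^j\frac1{\cos(lh/2)}\,,\qquad\kappa_m=\prod_{l=1}^m\frac{\sin(l-\frac12)h}{\sin lh}\,.
\]
We prove in the appendix that
\begin{equation}
C(u)\sum_{2m<N}\kappa_mP_{2m}\,u^{2m}=1-\sum_{2m+1<N}\kappa_m\sin\frac{(2m+1)h}2\,P_{2m+1}\,u^{2m+1}\,.\label{closed}
\end{equation}
For $1\le m<N/2$, monotonicity and concavity of the sine on $[0,\pi/2]$ give
\[
1\ge\kappa_m\ge\prod_{l=1}^m\Big(1-\frac1{2l}\Big)\ge\frac1{2\sqrt m}\,.
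\]
By \eqref{closed}, the coefficient of $u^j$ in $(1-C)\sum\kappa_mP_{2m}u^{2m}$ is at most $P_j$. It is a sum of nonnegative terms, one of which is $c_j$. Therefore
\begin{equation}
0\le c_j\le P_j\,.\label{bound}
\end{equation}

\subsection{The domain of convergence}

Put $p_j=2^{-j}P_j$. The ratios $p_j/p_{j-1}=1/(2\cos(jh/2))$ increase with $j$, so $\log p_j$ is convex. We have $p_0=1$, and $p_j\le2^{-j/2}$ for $j\le j_0=\lfloor N/2\rfloor$. The classical identity $\prod_{l=1}^{N-1}2\cos(l\pi/2N)=\sqrt N$ gives $p_{N-1}=N^{-1/2}$. By convexity, $p_j\le1$ for all $j$, and for $j_0\le j\le N-1$,
\[
p_j\le N^{-1/2}\gamma^{\,N-1-j}\,,\qquad\gamma=\big(2^{-j_0/2}\sqrt N\big)^{1/(N-1-j_0)}\longrightarrow2^{-1/2}\,.
\]
Thus $\sum_{j>j_0}c_j2^{-j}=O(N^{-1/2})$. For $j\le j_0$ we apply dominated convergence. We conclude that $C\to\sqrt{1-u^2}$ in the norm $\|\sum a_ju^j\|=\sum|a_j|2^{-j}$.

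The symbol of $X^lKY^m$ is $z^l\bar z^mC(u)$, with the monomials of degree at least $N$ in $z$ or $\bar z$ deleted. By the norm convergence just proved, it tends to $z^l\bar z^m\sqrt{1-|z|^4}$ uniformly for $|z|^2\le1/2$. Together with \eqref{reorder} and \eqref{bimod}, this gives the first two orders of $f\star g$ on that disc.

Now let $u=|z|^2>1/2$. From \eqref{bound} and $p_j\le1$ we get $0\le1-C(u)\le N(2u)^N$. For a lower bound, take $m=\lfloor(N-1)/2\rfloor$. The coefficient of $u^{2m}$ in \eqref{closed}, the bound \eqref{bound} and the convexity of $\log P_j$ give
\[
c_{2m}=\kappa_mP_{2m}-\sum_{l=1}^{m-1}c_{2l}\,\kappa_{m-l}P_{2m-2l}\ \ge\ \kappa_mP_{2m}-mP_2P_{2m-2}\,.
\]
Since $2m\ge N-2$, we have $P_{2m-2}\le\frac32h^2P_{2m}$ and $P_{2m}\ge P_{N-1}\sin(h/2)\ge2^{N-1}N^{-3/2}$. So the subtracted term is $O(P_{2m}/N)$, while $\kappa_m\ge1/(2\sqrt m)$. Hence $c_{2m}\ge\mathrm{const}\cdot2^NN^{-2}$ for large $N$. As $1-C(u)\ge c_{2m}u^{2m}$, we obtain $N^{-1}\log(1-C(u))\to\log2u$. Finally, \eqref{XY} gives the exact formula
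\[
\bar z\star z=u\cos h+C(u)\sin h\,.
\]
We have proved the following.

\medskip\noindent\textbf{Result 2.} \textit{For the quantization \eqref{model} with $k=2N\to\infty$, and for all polynomials $f,g$ in $z,\bar z$,}
\begin{equation}
(f\star g)(z)=f(z)g(z)+h\sqrt{1-|z|^4}\;\frac{\partial f}{\partial\bar z}\,\frac{\partial g}{\partial z}+o(h)\label{semiclassical}
\end{equation}
\textit{uniformly on the closed disc $|z|^2\le1/2$. No point can be added to this domain: for every $z$ with $|z|^2>1/2$,}
\begin{equation}
\lim_{N\to\infty}\frac1N\log\big|(\bar z\star z)(z)\big|=\log\big(2|z|^2\big)>0\,.
\end{equation}

On the disc, $(f\star g-g\star f)/h$ therefore tends to the Poisson bracket $\sqrt{1-|z|^4}\,(\partial_{\bar z}f\,\partial_zg-\partial_zf\,\partial_{\bar z}g)$. This bracket is regular for $|z|<1$, and $\|A_z\|\to1$, so one might expect convergence on the whole open unit disc. The coefficients $c_j$ with $j$ close to $N$ prevent it.

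\section{Deformed Weyl-Heisenberg algebras in $d$ variables}
\label{dvar}

Let $B$ be finite-dimensional, generated by nonzero variables $\theta_1,\dots,\theta_d$, and graded by the degrees $(m_1,\dots,m_d)$ in these variables. In this section all measures are \emph{homogeneous}: $\mu(x\bar y)=0$ when $x$ and $y$ have different degrees, and $\mu(1)=\mu(\theta_i\bar\theta_i)=1$. Let $\mathsf N_i$ be the number operators on $\mathcal H$. Given complex numbers $q_{ij}$ and $r_i$ of modulus one, we look for the pairs $(B,\mu)$ such that
\begin{equation}
A_{\theta_i}A_{\bar\theta_j}-q_{ij}A_{\bar\theta_j}A_{\theta_i}=\delta_{ij}\,r_i^{\mathsf N_i}\,.\label{WH}
\end{equation}
The relations found in \cite{EFGH} have $q_{ii}=q$, $r_i=\bar q$, and $q_{ij}=1$ for $i\neq j$.

\subsection{The admissible algebras}

Put $p_{ij}=q_{ij}r_i^{-\delta_{ij}}$. On the free algebra in the $\bar\theta_j$, define
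\begin{equation}
\partial_i1=0\,,\qquad\partial_i(\bar\theta_j\bar y)=\delta_{ij}\bar y+p_{ij}\bar\theta_j\,\partial_i\bar y\,,\qquad(\theta_{i_1}\cdots\theta_{i_m},\bar y)_p=\epsilon(\partial_{i_1}\cdots\partial_{i_m}\bar y)\,.\label{deriv}
\end{equation}
The right radical of this pairing is a graded two-sided ideal, and the quotient by it is the \emph{Nichols algebra} of diagonal type $\mathcal B(p)$ \cite{AS}. The finite-dimensional ones are known from Heckenberger's classification \cite{H}, which we shall not need in the proofs.

For a homogeneous measure, $A_{\theta_i}$ lowers $m_i$ by one, and $\mu(x\bar y)=\epsilon(A_x\bar y)$. Relation \eqref{WH} says precisely that $r_i^{-\mathsf N_i}A_{\theta_i}$ obeys the recursion defining $\partial_i$. It thus forces
\begin{equation}
\mu(x\bar y)=\prod_ir_i^{m_i(m_i-1)/2}\;(x,\bar y)_p\qquad\text{in degree }(m_1,\dots,m_d)\,.\label{nichmu}
\end{equation}
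Since $\mu$ is nondegenerate, $\bar B=\mathcal B(p)$. Conversely, let $\bar B=\mathcal B(p)$ be finite-dimensional. The two radicals of the pairing are conjugate to each other (see the appendix), so \eqref{nichmu} defines a measure. For this measure $A_{\theta_i}=r_i^{\mathsf N_i}\partial_i$, and \eqref{WH} holds.

This quantization is bijective. Consider first the measure with the same $p$ and all $r_i=1$. Then \eqref{WH} lets us order any product antinormally, so the $A_f$ form an algebra. For $\bar y\neq0$, some $A_x\bar y$ has a nonzero constant term. It is invertible in $\bar B$, and hence cyclic for the $A_{\bar b}$. So the algebra acts irreducibly, and it equals $\operatorname{End}\mathcal H$ by Burnside's theorem. By Result 1, $s=1$ and $\mu(\omega\bar\omega)\ne0$. Restoring the $r_i$ multiplies $\mu(\omega\bar\omega)$ by a phase, so Result 1(b) applies again.

\subsection{Positivity}

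For $i\neq j$, the Gram matrix of $\bar\theta_i\bar\theta_j$ and $\bar\theta_j\bar\theta_i$ is $\left(\begin{smallmatrix}1&q_{ij}\\q_{ji}&1\end{smallmatrix}\right)$. It is Hermitian only if $q_{ij}q_{ji}=1$. Assume this for all $i\neq j$. Then $\bar\theta_j\bar\theta_i=q_{ij}\bar\theta_i\bar\theta_j$ in $\mathcal B(p)$, and each degree is spanned by one monomial $\bar\theta_1^{m_1}\cdots\bar\theta_d^{m_d}$. Its squared norm is
\[
\prod_i\prod_{l=1}^{m_i}\{l\}_i\,,\qquad\{l\}_i=q_{ii}^{l-1}+q_{ii}^{l-2}r_i+\dots+r_i^{l-1}\,.
\]
So $\mu$ is positive exactly when each sequence $\{l\}_i$ is positive up to its first zero $l=n_i$. This zero exists because $B$ is finite-dimensional.

The case $n_i=2$ means $r_i=-q_{ii}$. If $n_i\ge3$, the condition $q_{ii}+r_i>0$ gives $q_{ii}=\bar r_i=e^{\pm i\psi}$ with $0\le\psi<\pi/2$. The value $\psi=0$ gives no zero. Otherwise $\{l\}_i=\sin l\psi/\sin\psi$, and this reaches zero at $l=n_i$ without having changed sign exactly when $\psi=\pi/n_i$.

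\subsection{The correspondence principle}

We give $\Sigma$ the classical product determined by $\theta_i\bar\theta_j=q_{ij}\bar\theta_j\theta_i$. We say that the \emph{correspondence principle} holds if $A_fA_g-A_{fg}$ always has a symbol of total degree less than $\deg f+\deg g$.

Suppose it holds. Then $A_{\theta_i}A_{\bar\theta_j}-q_{ij}A_{\bar\theta_j}A_{\theta_i}$ has a symbol of degree at most one. It preserves the total degree in $\mathcal H$, so it is a scalar. Evaluating it on $|1\rangle$ gives \eqref{WH} with all $r_i=1$.

Conversely, assume \eqref{WH} with all $r_i=1$. For homogeneous $x\in B$, iteration gives
\begin{equation}
\bar\theta_j\star x=D_jx+\chi_j(x)\,x\bar\theta_j\,,\qquad\chi_j(x)=\prod_iq_{ij}^{-m_i}\,,\label{Dj}
\end{equation}
where $D_j:B\to B$ lowers $m_j$ by one and satisfies $D_j(tx)=(D_jt)x+\chi_j(t)\,tD_jx$.

The quotient $\Sigma/\Sigma\bar{\mathfrak m}=B$ is an $n$-dimensional module over the matrix algebra $(\Sigma,\star)$, so it is simple. Write $\bar y\triangleright x$ for the action of $\bar B$ on it, so that $\bar\theta_j\triangleright x=D_jx$. The pairing $\beta(\bar y,x)=\epsilon(\bar y\triangleright x)$ is nondegenerate. Indeed, if $\beta(\cdot,x)=0$, then $\epsilon$ vanishes on the submodule generated by $x$, and so $x=0$. Choose homogeneous $\beta$-dual bases $t_\nu$ of $B$ and $\bar v_\nu$ of $\bar B$, with $t_0=\bar v_0=1$. Define $\bar b\triangleleft t$ by $\beta(\bar b\triangleleft t,x)=\beta(\bar b,tx)$. We claim that
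\begin{equation}
(a\bar b)\star(x\bar y)=\sum_\nu a\,(\bar b\triangleleft t_\nu)\,(\bar v_\nu\triangleright x)\,\bar y\,,\label{wick}
\end{equation}
with classical products on the right. This is the multiplication rule of a braided Heisenberg double \cite{Maj,BB}, written for upper symbols.

It suffices to prove \eqref{wick} for $a=y=1$, and we do so by induction on the degree of $\bar b$. The case $\bar b=1$ is clear. By \eqref{Dj},
\[
(\bar b\bar\theta_j)\star x=\bar b\star D_jx+\chi_j(x)\,(\bar b\star x)\,\bar\theta_j\,.
\]
The right side of \eqref{wick} obeys the same recursion. This follows from the identities
\[
(\bar b\bar\theta_j)\triangleleft t=\bar b\triangleleft D_jt+\chi_j(t)\,(\bar b\triangleleft t)\,\bar\theta_j\,,\qquad\sum_\nu D_jt_\nu\otimes\bar v_\nu=\sum_\nu t_\nu\otimes\bar v_\nu\bar\theta_j\,,
\]
which come from the Leibniz rule and duality, and from $\chi_j(t_\nu)\,\bar\theta_j(\bar v_\nu\triangleright x)=\chi_j(x)\,(\bar v_\nu\triangleright x)\bar\theta_j$. In \eqref{wick}, the term $\nu=0$ is the classical product and all other terms have lower degree. We have proved the following.

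\medskip\noindent\textbf{Result 3.} \textit{Consider graded algebras and homogeneous measures as above.}
\begin{itemize}
\item[(a)] \textit{A measure realizing \eqref{WH} exists if and only if $\bar B$ is the Nichols algebra $\mathcal B(p)$. It is unique, it is given by \eqref{nichmu}, and its quantization is bijective.}
\item[(b)] \textit{This measure is positive if and only if $q_{ij}q_{ji}=1$ for $i\neq j$ and, for each $i$, either $r_i=-q_{ii}$ or $q_{ii}=\bar r_i=e^{\pm i\pi/n_i}$ with an integer $n_i\ge3$.}
\item[(c)] \textit{The correspondence principle holds if and only if \eqref{WH} holds with all $r_i=1$. The Moyal product is then \eqref{wick}. Such a quantization is positive only when all $q_{ii}=-1$, and then all $\theta_i^2=0$.}
\end{itemize}

Thus the only positive solutions of \eqref{WH} are fermions and Biedenharn-Macfarlane oscillators that commute with one another up to phases. Part (a) also contains algebras that are not products of single modes, such as the positive parts of the small quantum groups.

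\section{Conclusion}

The one-to-one correspondence between paragrassmann symbols and matrices rests on a single property of the algebra: up to a factor, only one element is annihilated by all the variables. When this holds, every positive measure gives a bijection, and the upper symbol is obtained by dividing by the weight. When it fails, no measure gives a bijection.

For nilpotency order above two, a homogeneous measure cannot be positive and also obey the correspondence principle at fixed order. The positive quantization of \cite{EFGH} recovers a classical product as $k\to\infty$, and it does so exactly on the disc $|z|^2\le1/2$. We have treated this limit for one mode and polynomial symbols. It would be of interest to find its domain for coupled modes, and to extend Result 3 to nondiagonal exchange rules.

\section{Appendix}

\textbf{Reordering of higher order terms.} For any function $\varphi$ we have $\varphi(M)X=X\varphi(M+1)$ and $Y\varphi(M)=\varphi(M+1)Y$. With \eqref{XY} and the addition formulas, this gives
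\begin{align*}
YX^\alpha&=X^{\alpha-1}\sin(M+\alpha)h=\cos(\alpha h)\,X^\alpha Y+\sin(\alpha h)\,X^{\alpha-1}K\,,\\
YK&=\cos h\;KY-\sin h\;XY^2\,,\\
K^2&=1-XYXY=1-\cos h\;X^2Y^2-\sin h\;XKY\,.
\end{align*}
Hence left multiplication by $Y$ preserves each class $O(h^r)$, and
\[
YX^\alpha=X^\alpha Y+\alpha h\,X^{\alpha-1}K+O(h^2)\,,\qquad YX^\alpha K=X^\alpha KY+O(h)\,.
\]
Formula \eqref{reorder} follows by induction on $\beta$.

\medskip\noindent\textbf{The closed formula for $C$.} As in the classical product formulas for $q$-exponentials, we consider $\Pi(u)=E(u)E(-u)$, which is even. Put $\Gamma=\Pi C$, and denote the coefficients by $\Pi_j$ and $\Gamma_j$, so that $\Pi_0=\Gamma_0=1$. By \eqref{ratio},
\[
\Gamma(u)+iu\,\Pi(u)=E(qu)E(-u)=\Gamma(-qu)+iqu\,\Pi(qu)\,.
\]
Since $q^j\neq\pm1$ for $0<j<N$, this gives
\[
\Gamma_j=0\quad(j>0\text{ even})\,,\qquad\Gamma_j=-\tan\frac{jh}2\;\Pi_{j-1}\quad(j\text{ odd})\,.
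\]
Again by \eqref{ratio}, $\Pi(q^{\pm1}u)=\Pi(u)\,(C(u)\pm iu)(C(-u)\mp iu)$. Subtracting the two identities yields
\[
\Pi(qu)-\Pi(q^{-1}u)=2iu\,\big(\Gamma(-u)-\Gamma(u)\big)\,.
\]
For $0<2m<N$ it follows that
\[
\frac{\Pi_{2m}}{\Pi_{2m-2}}=\frac{2\tan(m-\frac12)h}{\sin2mh}=\frac{\sin(m-\frac12)h}{\sin mh}\cdot\frac1{\cos(m-\frac12)h\,\cos mh}\,.
\]
Thus $\Pi_{2m}=\kappa_mP_{2m}$, and $\Pi C=\Gamma$ is formula \eqref{closed}.

\medskip\noindent\textbf{The two radicals.} For words $I=(i_1,\dots,i_m)$ and $J=(j_1,\dots,j_m)$, the definition \eqref{deriv} gives
\[
G(I,J):=(\theta_{i_m}\cdots\theta_{i_1},\,\bar\theta_{j_1}\cdots\bar\theta_{j_m})_p=\sum_\sigma\ \prod_{\alpha<\beta,\ \sigma(\alpha)>\sigma(\beta)}p_{i_\alpha i_\beta}\,,
\]
where $\sigma$ runs over the permutations with $j_{\sigma(\alpha)}=i_\alpha$. In total degree $m$, the right radical is $\ker G$, and the conjugate of the left radical is $\ker G^\dagger$. Replacing $\sigma$ by its inverse and using $|p_{ij}|=1$, we find
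\[
\overline{G(J,I)}=\sum_\sigma\ \prod_{\alpha<\beta,\ \sigma(\alpha)>\sigma(\beta)}p_{i_\beta i_\alpha}^{-1}=\Big(\prod_{\alpha<\beta}p_{i_\beta i_\alpha}^{-1}\Big)\,G(I^{\mathrm{rev}},J)\,,
\]
where $I^{\mathrm{rev}}$ is the reversed word. So $G^\dagger$ is obtained from $G$ by permuting and rescaling the rows, and the two kernels coincide.

\end{document}
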